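\documentclass[12pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\title{Classification of the algebraic traveling waves of a class of nonlinear PDEs modeling shallow water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the equations $u_t+uu_x+ru_{xx}+\delta u_{xxx}+\sigma u^n\partial_x^mu=0$, for two of which Vitanov and Ivanova obtained an exact traveling wave. For all $m\ge1$ and $n\ge0$, apart from the Korteweg--de Vries--Burgers cases, we give a list containing every wave that their method can produce, whatever the degrees of the ansatz and of the simplest equation. The list also contains every wave that satisfies any first-order autonomous algebraic differential equation. For a set of pairs $(m,n)$ of density zero, this stronger statement assumes that the wave does not branch at its zeros. For $n=0$ and $m\ge4$ such waves occur only when $m=4,5,6,7,9$. For $m,n\ge2$ they occur only when $m=n=2$, where they are governed by an Abel equation.
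\end{abstract}

\section{Introduction}
Long waves on layers of viscous fluid obey equations in which steepening competes with dissipation and dispersion, such as the Topper--Kawahara equation \cite{TK}. These equations are rarely integrable, and their exact solutions are usually sought by an ansatz. In the method of simplest equation \cite{K05} and its modified version \cite{V11}, the wave is taken to be a polynomial in a solution of a simpler differential equation. Vitanov and Ivanova \cite{VI} applied this idea to the class
\begin{equation}\label{class}
u_t+uu_x+ru_{xx}+\delta u_{xxx}+\sigma u^n\partial_x^mu=0 .
\end{equation}
From the Riccati equation they obtained one wave for $(m,n)=(4,0)$ and one for $(m,n)=(2,1)$. They proposed to search further for solitary and periodic waves.

An ansatz cannot show that nothing has been missed. Complete lists are known for a few semilinear members of (\ref{class}). For $(4,0)$, Eremenko \cite{E} proved that there are no meromorphic waves besides those of Kuramoto--Tsuzuki and Kudryashov (see \cite{K90,CNW}). Demina \cite{D20} classified the waves of this equation that satisfy a first-order algebraic equation. The Kawahara equation, which is the case $(5,0)$ with $r=0$, was treated in \cite{DK}. For $m=1$ the waves satisfy a Li\'enard equation; the kinks for $n=2$ are classical \cite{W}, and general criteria are given in \cite{D21}.

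Below we treat the whole class, with no bound on $m$, on $n$ or on the degree of the first-order equation. To our knowledge, no such classification was available for the quasilinear members or for unbounded $m$. The main contribution is the completeness of the list. Individual formulas in it may be special cases of solutions known for wider families of equations.

We borrow several ideas. The notion of an algebraic traveling wave is that of Gasull and Giacomini \cite{GG}. Summing Puiseux branches at infinity is the basis of Demina's method \cite{D20,D21}. Residue conditions were used by Hone \cite{H}, and uniqueness of Laurent series by Eremenko \cite{E}. A free Laurent coefficient is fixed by a first integral in \cite{ELN}; we extend that step to a case without a first integral.

Section 2 formulates the problem and describes the singularities of the waves. Section 3 contains the classification and its proof. Real waves and boundary conditions are discussed in Section 4.

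\section{Methodology and problem formulation}
Let $m\ge1$, $n\ge0$, and let $r,\delta,\sigma$ be complex numbers with $\delta\sigma\ne0$. We leave aside $(m,n)=(1,0),(2,0),(3,0),(1,1)$, where the last term of (\ref{class}) only changes a coefficient of the Korteweg--de Vries--Burgers equation. A wave $u(z)$, $z=x-ct$, satisfies
\begin{equation}\label{ode}
\sigma u^nu^{(m)}+\delta u'''+ru''+(u-c)u'=0 .
\end{equation}
We call a nonconstant local analytic solution an \emph{algebraic wave} if $F(u,u')=0$ for some nonzero polynomial $F$. This covers every algebraic function of a solution of any first-order autonomous algebraic simplest equation. We write $y=u'$, $D=d/dz$ and $(s)_j=s(s-1)\cdots(s-j+1)$.

For an algebraic wave, $\mathbb C(u,y)$ is the field of meromorphic functions on a compact Riemann surface $X$. It is closed under $D=y\,d/du$. We call a point of $X$ an \emph{end} if the differential $dz=du/y$ has a pole there, and \emph{inner} otherwise.

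At an inner point we put $z=0$ and expand $u$ in a Puiseux series in $z$. The point is \emph{branched} if a noninteger exponent occurs. Since $u$ and $u'$ generate the field, different points have different series, and the branched points are exactly the zeros of $dz$.

At an end, $D=(\kappa\tau+O(\tau^2))\,d/d\tau$ in a local coordinate $\tau$, where $\kappa$ may be zero. Induction on the degree shows that, for every polynomial $\Pi$ and every function $f\ne0$ on $X$,
\begin{equation}\label{end}
\Pi(D)f/f\ \text{ is holomorphic at the end, with value }\ \Pi(\kappa\ord f).
\end{equation}

Let $N$ be the degree of $u$ on $X$. The sum $\Tr f$ of the $N$ branches of $f$, regarded as an algebraic function of $u$, is rational in $u$. We call $f$ \emph{integral} if it has poles only at poles of $u$. In that case $\Tr f$ is a polynomial, so the coefficients of each negative power of $u$ at $u=\infty$ sum to zero over the branches.

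The next two lemmas take the place of the balance equations of \cite{VI}. For $n\ge1$ put $\rho=(m-3)/n$.

\begin{lemma}\label{L1}
Suppose that $u$ is finite at a branched point. Then $n\ge1$ and $m\ge3$. If $m=3$, then $u'$ is finite there. If $m\ge4$, then
\begin{equation}\label{zero}
u\sim az^\rho,\qquad \sigma a^n(\rho)_m+\delta(\rho)_3=0,
\end{equation}
and $\rho$ is $1$, $2$ or not an integer.
\end{lemma}
\begin{proof}
Let $u\sim az^\nu$, $\nu\ge0$, and let $bz^s$ be the first term with noninteger exponent. The first such term in $\delta u'''+ru''+(u-c)u'$ is $\delta b(s)_3z^{s-3}$. The noninteger exponents in $u^nu^{(m)}$ are at least $n\nu+s-m$. Hence $n\nu\le m-3$.

The exponent $n\nu+s-m$ does occur, with coefficient $a^nb(s)_m$. This is clear if $n=0$ or $\nu=s$. Otherwise $\nu$ is an integer less than $m$, so the additional contribution $na^nb(\nu)_m$ vanishes. Thus $n\nu=m-3$, which gives $m\ge3$ and $n\ge1$.

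If $m\ge4$, the coefficient of $z^{\rho-3}$ gives (\ref{zero}). For integer $\rho$ we have $(\rho)_m=0$, and so $\rho\in\{1,2\}$. If $m=3$, then $\nu=0$ and $\delta+\sigma a^n=0$. Were $s<1$, the term $(\delta+\sigma u^n)u'''$ would have order exactly $2s-3$, while the other terms have order at least $s-2$.
\end{proof}

At ends and unbranched points where $u$ is finite, all derivatives of $u$ are finite. They are therefore integral if $n=0$ or $m\le2$.

\begin{lemma}\label{L2}
If $n=0$, all poles of $u$ are inner. If $n\ge1$ and $m\ge3$, all poles are ends. If $n\ge1$ and $m=2$, then $u\sim az^{-1/n}$ at an inner pole. If $n\ge2$, then at a pole which is an end
\begin{equation}\label{inf}
\frac{d}{du}u^{(m-1)}=\frac{u^{(m)}}{u'}\sim-\frac{u^{1-n}}{\sigma}.
\end{equation}
\end{lemma}
\begin{proof}
At a pole which is an end, the quotients $u^{(j)}/u'$, $j\ge1$, are bounded by (\ref{end}). So (\ref{ode}) gives $\sigma u^nu^{(m)}/u'=-u+O(1)$. This is impossible for $n=0$, and it proves (\ref{inf}). At an inner pole $u\sim az^{-\nu}$, the terms $u^nu^{(m)}$, $u'''$ and $uu'$ have pole orders $(n+1)\nu+m$, $\nu+3$ and $2\nu+1$. For $n\ge1$ and $m\ge2$ the first exceeds the third. It must then equal the second, which means $n\nu=3-m$.
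\end{proof}

For $m\ge4$ and $n\ge3$ we shall need one of two conditions. The first is
\begin{equation}\label{C}
n>20\rho+62\quad\text{and}\quad n\,|(\rho)_3|>2\,(\rho+\tfrac94)_3 .
\end{equation}
For each $m$ it holds for all large $n$. It can fail only if $n\le62+\sqrt{20m}$, or if $m$ is within a bounded distance of $0$, $n$ or $2n$. Hence it fails for only $O(M^{3/2})$ of the pairs with $m,n\le M$. The second condition is
\begin{equation}\label{U}
u\ \text{has no branched zero.}
\end{equation}
It holds for meromorphic waves. It also holds if $u=P(g)$ with $g'=Q(g)$ or $g'^2=Q(g)$, where $P$ and $Q$ are polynomials of any degrees, because then all derivatives of $u$ are integral. Thus (\ref{U}) is automatic for the ansatz applied in \cite{VI}.

\section{The algebraic waves of equations of class (\ref{class})}
Below, $\wp$ is the Weierstrass function with invariants $g_2,g_3$, degenerate cases included, and $u_0,K_1,K_2$ are arbitrary constants.

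\begin{theorem}
If $m\ge4$ and $n\ge3$, assume (\ref{C}) or (\ref{U}). Up to translation, the algebraic waves of (\ref{class}) are exactly the nonconstant functions in the following list.
\begin{enumerate}
\item For $m=1$, $n\ge2$, $r=0$: the solutions of
\[
\delta u'^2=-\frac{2\sigma u^{n+2}}{(n+1)(n+2)}-\frac{u^3}3+cu^2+K_1u+K_2 .
\]
\item The solutions of $u'=q_2u^2+q_1u+q_0$, where $q_0$ is arbitrary, $c=\delta(q_1^2+2q_0q_2)+rq_1$, and
\begin{align*}
(m,n)&=(1,2):& q_2^2&=-\frac{\sigma}{6\delta},& q_1&=\frac{q_2}\sigma-\frac r{3\delta};\\
(m,n)&=(2,1):& q_2&=-\frac{\sigma}{3\delta},& q_1&=\frac1\sigma-\frac{2r}{3\delta}.
\end{align*}
\item The solutions of the Abel equations
\begin{align*}
(m,n)&=(1,4):& u'&=qu^3-\frac{ru}{4\delta}+\frac{5q}{2\sigma},& c&=-\frac{3r^2}{16\delta};\\
(m,n)&=(2,2):& u'&=-\frac{\sigma u^3}{5\delta}-\frac{3ru}{7\delta}+\frac5{6\sigma},& c&=-\frac{12r^2}{49\delta},
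\end{align*}
where $q^2=-\sigma/(15\delta)$.
\item For $n=1$, $m\ge2$: $u=u_0+K_1e^{\lambda z}+K_2e^{-\lambda z}$, where $\sigma\lambda^{m-1}=-1$ and $c=\delta\lambda^2+r\lambda$. Here $K_2=0$ unless $m$ is odd and $r=0$.
\item For $(m,n)=(4,0)$, with $g=(1+e^{\lambda z})^{-1}$:
\begin{align*}
\delta^2&=16r\sigma:& u&=c-60\sigma\wp'-15\delta\wp-\frac{\delta r}{4\sigma},& g_2&=\frac{r^2}{12\sigma^2};\\
47\delta^2&=144r\sigma:& u&=c+60\sigma\lambda^3(1-2g^3),& \lambda&=\frac{\delta}{12\sigma};\\
73\delta^2&=256r\sigma:& u&=c+30\sigma\lambda^3(3-2g^2-4g^3),& \lambda&=\frac{\delta}{16\sigma}.
\end{align*}
\item For $n=0$, $m\in\{5,6,7,9\}$, $r=0$:
\[
u=c+\sigma w_*-\sigma L\,(\wp^{(m-3)}+\varepsilon\wp).
\]
Here $w_*=28g_2+31\varepsilon^2/3$ for $m=5$, $w_*=0$ otherwise, and
\[
\begin{array}{c|r|r|l}
m&L&\delta/(\sigma\varepsilon)&\text{conditions on }g_2,\ g_3\\ \hline
5&280&13&2160g_3+252\varepsilon g_2=31\varepsilon^3\\
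6&1260&41&g_2=0,\ \ 135g_3=2\varepsilon^2\\
7&5544&131&g_3=0,\ \ 5544(6g_2^2+\varepsilon g_2)=-331\varepsilon^2\\
9&102960&1429&g_2=0,\ \ 237600(5400g_3^2+13\varepsilon g_3)=-7151\varepsilon^2
\end{array}
\]
\end{enumerate}
\end{theorem}

\subsection{The case $n=0$, $m\ge4$}
Put $k=m-1$, $u=c+\sigma w$, $\beta=\delta/\sigma\ne0$ and $\gamma=r/\sigma$. One integration gives
\begin{equation}\label{w}
w^{(k)}+\beta w''+\gamma w'+w^2/2=C .
\end{equation}
At a pole, $w\sim az^{-k}$ with $a=(-1)^{k+1}(2k)!/k!$. The coefficient $w_s$ of $z^s$ enters the recursion with the factor $\chi(s)=(s)_k+a$. A first noninteger exponent would be a rational root of this monic integer polynomial, which is impossible.

Together with Lemma \ref{L1}, this shows that $dz$ has no zeros. So either $X$ is a torus without ends, or $X$ is a sphere and $dz$ equals $d\tau/(\lambda\tau)$ or $d\tau$. Thus $w$ is elliptic, rational in $e^{\lambda z}$, or rational in $z$, and it is finite at the ends.

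For $k=3$ we now use Eremenko's classification of the meromorphic solutions of (\ref{w}) \cite{E}, tabulated in \cite[Sect.~2]{CNW}. For $\beta\ne0$ they consist of the elliptic family in item 5 with its degenerations, and of one further solution, up to translation, for each of $\beta^2/\gamma=144/47$ and $256/73$. The last two formulas of item 5 are checked with the identity $(D+j\lambda)g^j=j\lambda g^{j+1}$.

Let $k\ge4$. We have $|(s)_k|<|a|$ for $-k<s<0$, and $(s)_k\ge0$ for integers $s\ge0$. Hence $\chi$ has no integer root above $-k$ for odd $k$, and only the root $2k$ for even $k$. Give $\beta,\gamma,C,w_{2k}$ the weights $k-2,k-1,2k,3k$. Then $w_j$ is a polynomial of weight $j+k$ in these quantities, so
\[
w=az^{-k}+bz^{-2}+dz^{-1}+\sum_{j\ge k-4}w_jz^j .
\]
Put $J=\binom{2k}k$, $L=kJ$ and $\varepsilon=\beta/(J/(k+1)-1)$. The coefficients of $z^{-k-2}$, $z^{-k-1}$ and $z^{-4}$ in (\ref{w}) give
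\begin{equation}\label{coef}
b=-L\varepsilon,\qquad d=\frac{k\gamma}{1-1/J},\qquad aw_{k-4}=-\frac{\theta b^2}2\ne0,
\end{equation}
where $\theta=1+12\beta/b$ lies in $(2/5,1)$. The principal part of $w$ is $\Lambda(D)z^{-1}$, where $\Lambda(D)=LD^{k-1}-bD+d$.

\medskip\noindent\emph{Step 1: $w$ has only one pole on $X$.}
It suffices to show that all poles have the same series. This is clear for odd $k$. For even $k$ there is a differential polynomial $H$ of weight $3k$ with
\[
H'=w'\,(w^{(k)}+\beta w''+w^2/2-C),
\]
and $H'=-\gamma w'^2$ on our solution. The principal part of $H$ does not involve $w_{2k}$, and its constant term is linear in $w_{2k}$. To find the slope, take $\beta=C=0$ and substitute $az^{-k}+hz^s$ for $w$. The part of $H$ linear in $h$ is $-ka\chi(s)hz^{s-2k}/(s-2k)$. The slope is therefore
\[
-ka\chi'(2k)=ka^2S_k,\qquad S_k=\frac1{k+1}+\dots+\frac1{2k}.
\]
If $\gamma=0$, then $H$ is constant and determines $w_{2k}$.

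If $\gamma\ne0$, write the principal part of $H$ as $M(D)z^{-1}$. The leading term of $M$ is $\gamma k^2a^2D^{2k}/(2k+1)!$. The function $\Lambda(D)H-M(D)w$ has no poles on $X$, so it is constant. Now $w_{2k}$ first enters $w'^2$ through the term $-4k^2aw_{2k}z^{k-2}$. Hence, at any pole, the value of this constant is linear in $w_{2k}$ with slope
\[
\gamma k^2a^2\left[\frac{S_k}{1-1/J}-\Big(\frac4{k-1}+\frac1{2k+1}\Big)\right].
\]
Since $533/840\le S_k<\log2$ and $J\ge70$, the first fraction lies between $0.634$ and $0.71$. The sum in parentheses exceeds $0.8$ for $k\le6$ and is less than $0.631$ for $k\ge8$. So the slope is nonzero, and $w_{2k}$ is the same at all poles.

\medskip\noindent\emph{Step 2: $\gamma=0$.}
Suppose $\gamma\ne0$. Then the residue $d$ is nonzero, so $X$ is not a torus. Hence $w=\Lambda(D)\psi+\mathrm{const}$, where
\[
\psi=\frac\lambda2\coth\frac{\lambda z}2=\frac1z+\psi_1z+\psi_3z^3+\psi_5z^5+\dots,\quad \psi_1=\frac{\lambda^2}{12},\quad\psi_3=-\frac{\psi_1^2}5,
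\]
and the limit $\lambda=0$ is allowed.

For $k=4$ this gives $w_1=d\psi_1$ and $w_3=d\psi_3$, so $w_1^2+5dw_3=0$. Put $p=\gamma/69$, so that $d=280p$. The coefficients of $z^{-4}$, $z^{-3}$ and $z^{-1}$ in (\ref{w}) give
\[
w_0=\tfrac{31}3\varepsilon^2,\qquad w_1=-\tfrac{58}3\varepsilon p,\qquad w_3=\tfrac{89}{18}\varepsilon^2p .
\]
Then $w_1^2+5dw_3$ is a positive multiple of $\varepsilon^2p^2$, a contradiction.

For $k\ge5$ we have $\lambda\ne0$, because $w_{k-4}\ne0$. For $k=5$ the coefficient of $z^{-1}$ in (\ref{w}) gives $aw_4+bw_1=0$. But $w_4=-5b\psi_5$ and $w_1=5a\psi_5+d\psi_1$, so this sum equals $bd\psi_1\ne0$. For even $k\ge6$ we get $0=w_1=d\psi_1$, and for odd $k\ge7$ we get $0=w_2=-3b\psi_3$. Both are false.

\medskip\noindent\emph{Step 3: $k\in\{4,5,6,8\}$.}
We now have $w=-L(\wp^{(k-2)}+\varepsilon\wp)+w_*$ with a constant $w_*$. Write $\wp=z^{-2}+\sum_{l\ge4}(l-1)G_lz^{l-2}$, where $G_4=g_2/60$, $G_6=g_3/140$, and $G_l=0$ for odd $l$. With $T=\varepsilon/(k-1)!$,
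\begin{equation}\label{wj}
w_j=-|a|\left[\binom{j+k-1}jG_{j+k}+(j+1)TG_{j+2}\right],\qquad j\ge1 .
\end{equation}
By the weight count, $w_j=0$ unless $j+k$ lies in the additive semigroup $\Sigma$ generated by $k-2$, $2k$ and $3k$. For $k\ge5$ the numbers $G_4,G_6$ are not both zero, since $w_{k-4}\ne0$. This excludes odd $k\ge7$, for which $w_2=w_4=0$.

Let $k\ge10$ be even. We first show that $G_4G_6=0$. Suppose not, and put $Y=G_6^2/G_4^3$. We use the classical formulas \cite[Sect.~18.5]{AS}
\begin{gather*}
G_8=\tfrac37G_4^2,\qquad G_{10}=\tfrac5{11}G_4G_6,\qquad G_{12}=\tfrac1{143}G_4^3(18+25Y),\\
G_{14}=\tfrac{30}{143}G_4^2G_6,\qquad G_{16}=\tfrac3{2431}G_4^4(33+100Y),\\
G_{18}=\tfrac5{46189}G_4^3G_6(783+275Y).
\end{gather*}
For $k=10$, the equation $w_4=0$ gives $T=-30G_4^2$. Then $w_2=0$ gives $Y=216/25$, while $w_8=0$ gives $783+275Y=513/11$. For $k=12$, the equation $w_2=0$ gives $T=-\frac{60}{11}G_4G_6$. Then $w_4=0$ gives $Y=-63/160$, while $w_6=0$ gives $783+275Y=171/14$. Both cases are inconsistent.

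For $k\ge14$ consider
\[
V=kww''-(k+1)w'^2-\mu bw^{(4)},\qquad \mu=\frac{(k-1)(k-2)}{(k+1)(k+2)(k+3)} .
\]
Its coefficient of $z^j$ vanishes unless $j+2k+2\in\Sigma$. The elements of $\Sigma$ below $2k+8$ are $0$, $k-2$, $2k-4$ and $2k$. The pair of terms $az^{-k}$, $w_sz^s$ contributes $k(s+k)(s+k+1)aw_sz^{s-k-2}$ to the quadratic part of $V$. It follows that the two leading terms of $V$ cancel, and $V=V_6z^{-6}+V_2z^{-2}+O(z^6)$ with
\[
V_6/b^2=(k-2)[2-\theta k(2k-3)]-120\mu<0 .
\]
Hence $V=V_6\wp^{(4)}/120+V_2\wp+\mathrm{const}$. Its coefficients of $z^2$ and $z^4$ give $3V_6G_4+V_2=0$ and $\frac{126}{11}V_6G_4+V_2=0$, a contradiction.

So exactly one of $G_4,G_6$ vanishes. After rescaling $z$ and $w$, the lattice is $\mathbb Z[i]$ or $\mathbb Z[e^{2\pi i/3}]$; put $j=2$ or $j=4$ respectively. Then $G_l=\sum_{\omega\ne0}\omega^{-l}$ is real, and it vanishes unless $j+2$ divides $l$. When $j+2$ divides $l$, we have $|G_l-(j+2)|<1$. For $l=4$ this follows from the classical value $G_4=3.15\ldots$, and otherwise from $\sum_{|\omega|>1}|\omega|^{-l}<1$. In particular the ratio of two nonzero $G_l$ is at most $5/3$.

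The equation $w_j=0$ now shows that $T$ is real, that $j+2$ divides $k-2$, and that $|T|\le\frac13\binom{k+3}4$. The last relation in (\ref{coef}) reads
\[
\binom{2k-5}{k-4}G_{2k-4}+(k-3)TG_{k-2}+\frac{\theta T^2}2=0 ,
\]
and so $\binom{2k-5}{k-4}<(k-3)\binom{k+3}4$. But both sides equal $5005$ at $k=10$. When $k$ increases by one, the left side grows by a factor above $3$ and the right side by a factor below $2$. This excludes $k\ge10$.

\medskip\noindent\emph{Step 4: the remaining orders.}
The left side of (\ref{w}) has at most one pole on $X$. It is therefore constant if and only if $w_0,\dots,w_{k-1}$ obey the recursion. These coefficients must vanish, except for $w_{k-4}$, given by (\ref{coef}), and, when $k\le5$, $w_{2k-6}=-bw_{k-4}/a$. The condition on $w_0$ fixes $w_*$. By (\ref{wj}) the others are as follows.

For $k=4$ there is only $w_2=-120g_3-14\varepsilon g_2=-31\varepsilon^3/18$. For $k=5$, $w_2=0$ gives $g_2=0$, and $w_1=-1080g_3=-16\varepsilon^2$. The conditions on $w_3$ and $w_4$ then hold.

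For $k=6$, the condition $w_2=331\varepsilon^2/20$ is the quadratic equation in the table, whose roots $g_2/\varepsilon$ are not real. The condition $w_4=0$ reads $g_3(252g_2+11\varepsilon)=0$, so $g_3=0$.

For $k=8$, the conditions $w_2=w_6=0$ read $g_2(2160g_3+11\varepsilon)=0$ and $g_2^2(4320g_3+\varepsilon)=0$, so $g_2=0$. Then $w_4=7151\varepsilon^2/840$ is the last equation of the table. This gives item 6.

\subsection{The case $n=1$, $m\ge2$}\label{n1}
Here we assume that some pole of $u$ is an end, as is always true for $m\ge3$. Put $A(s)=\sigma s^{m-1}+1$ and $B(s)=\delta s^2+rs-c$. Then (\ref{ode}) becomes
\begin{equation}\label{AB}
uA(D)y+B(D)y=0 .
\end{equation}
At such a pole, (\ref{end}) gives $A(\kappa\ord y)=0$. Hence $\kappa\ne0$, $D$ preserves the orders of poles there, and $\lambda=\kappa\ord u$ is a root of $A$. The exact differential
\[
d(A(D)u)=-\frac{B(D)y}{y}\,\frac{du}u
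\]
has zero residue, so also $B(\lambda)=0$.

Write $A=(s-\lambda)A_1$, $B=(s-\lambda)B_1$ and $f=(D-\lambda)y$. If $f=0$, we obtain item 4 with $K_2=0$. Otherwise $uA_1(D)f+B_1(D)f=0$ shows that $\kappa\ord f$ is a root of $A_1$. It is a rational multiple of $\lambda$, and the roots of $A$ are simple and of equal modulus. So it equals $-\lambda$. Thus $m$ is odd and $\ord f>0$. As $f=D(y-\lambda u)$, the function $y-\lambda u$ is finite at the pole, and so are $A(D)u$ and $B(D)u$.

We may assume that this happens at every pole. If $m\ge5$, then $B(D)u$ is integral by Lemma \ref{L1}, since $\rho\ge2$. If $m=3$, the first-order expression $(\sigma B-\delta A)(D)u$ is integral. In either case that function has no poles and is constant. With (\ref{AB}) this gives $A(D)y=B(D)y=0$. Then $B_1(D)f=0$, so the second root of $B$ is $-\lambda$ and $r=0$. We obtain item 4, and its functions clearly satisfy (\ref{AB}).

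\subsection{The case $m=2$, $n\ge1$}
Division of (\ref{ode}) by $y$ gives
\begin{equation}\label{m2}
\tfrac12\delta(y^2)_{uu}+(r+\sigma u^n)y_u+u-c=0 .
\end{equation}
At an inner pole, $y\sim qu^{n+1}$ by Lemma \ref{L2}, and $q=-\sigma/((2n+1)\delta)$. A further term $bu^s$ changes the left side of (\ref{m2}), at leading order, by
\begin{equation}\label{ind}
\delta qb\,[s^2+n(n+1)]\,u^{s+n-1}.
\end{equation}
The bracket never vanishes, so the series is unique. Thus at most one of the $N$ branches of $y$ at infinity belongs to an inner pole.

For $n=2$ no pole is an end, because (\ref{inf}) would give the derivative of a Puiseux series a term $u^{-1}$. For $n=1$ ends were treated in Section \ref{n1}. Without such poles we have $N=1$, and the integral function $y$ is a polynomial of degree $n+1$ in $u$. Comparing coefficients in (\ref{m2}) gives exactly the second lines of items 2 and 3.

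Let $n\ge3$ and consider the coefficient of $u^{2-n}$ in $y$. At an end it is $1/((n-2)\sigma)$, by (\ref{inf}). For the inner branch, choose $q_1$ so that $qu^{n+1}+q_1u$ leaves the remainder $u+\mathrm{const}$ in (\ref{m2}). By (\ref{ind}) the next term of $y$ is
\[
\frac{2n+1}{(2n^2-3n+4)\sigma}\,u^{2-n}.
\]
All these coefficients are positive multiples of $1/\sigma$, so their sum is not zero. Since $y$ is integral, there is no algebraic wave.

\subsection{The case $m=1$, $n\ge2$}
For $r=0$, two integrations give item 1. Let now $\gamma=r/\delta\ne0$. One integration gives
\[
yy_u+\gamma y=f(u)=f_*u^{n+1}+f_2u^2+f_1u+f_0,\qquad f_*f_2\ne0 .
\]
Put $h=n/2$. On every branch at infinity $y\sim qu^{h+1}$, where $(h+1)q^2=f_*$. No branch contains a term $u^{-1}$, because $\gamma y=f-(y^2/2)_u$. For a finite sum of powers $p\sim qu^{h+1}$, the difference $\eta=y-p$ satisfies
\begin{equation}\label{eta}
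(p\eta)_u+\eta\eta_u+\gamma\eta=S,\qquad S=f-pp_u-\gamma p .
\end{equation}
If $\eta\sim bu^s$, the left side is asymptotic to $qb(h+1+s)u^{h+s}$ when $s>-h-1$, and is $O(u^{-1})$ otherwise.

Let $n=2$. For each sign of $q$ choose $p_\pm=qu^2+(f_2/(3q)-\gamma/3)u+q_0$ so that $S$ is constant. If this sign occurs, the absence of $u^{-1}$ forces $S=0$ and $\eta=O(u^{-2})$. If only one sign occurs, $y-p$ is integral and vanishes at all poles of $u$, so $y=p$. If both occur, $H=(y-p_+)(y-p_-)$ has no poles and is constant. From $D(y-p)=-(\gamma+p_u)(y-p)$ we get $H'=-4\gamma H/3$, so $H=0$. In either case $y$ is a quadratic polynomial in $u$.

Let $n\ge3$ and $n\ne4$. Take $p=qu^{h+1}-\gamma u/(h+2)$. Then $S$ is a quadratic polynomial and $\eta\sim f_2u^{2-h}/(3q)$. Let $b$ be the coefficient of $u^{2-n}$ in $\eta$. Neither $S$ nor $\eta\eta_u$ contains the power $u^{2-h}$, so its coefficient in (\ref{eta}) gives
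\[
(3-h)\,b=-\frac{(n-1)\gamma f_2}{3(h+2)q^2}.
\]
For $n=6$ this is absurd. For the other $n$, the coefficient $b$ has the same nonzero value on all branches, which is impossible since $y$ is integral.

Let $n=4$. Take $p=qu^3-\gamma u/4+f_2/(3q)$. Then $\deg S\le1$, and the absence of $u^{-1}$ forces $S$ to be the constant $S_\pm=f_0-\gamma f_2/(4q)$. By (\ref{eta}), $\eta=O(u^{-2})$, and its coefficients of $u^{-2}$ and $u^{-4}$ are $S_\pm/q$ and $5\gamma S_\pm/(4q^2)$. If $N_\pm$ branches have each sign of $q$, summation gives
\[
N_+S_+-N_-S_-=N_+S_++N_-S_-=0 .
\]
Since $S_+\ne S_-$, only one sign occurs, and $y=p$ as before.

Substituting a quadratic or cubic polynomial $y$ into (\ref{ode}) gives exactly the first lines of items 2 and 3.

\subsection{The case $m\ge3$, $n\ge2$}
All poles are ends. Summing (\ref{inf}) over the branches gives
\[
\frac d{du}\Tr u^{(m-1)}\sim-\frac N\sigma\,u^{1-n}.
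\]
For $n=2$ this is impossible, since the derivative of a rational function has no residue. For $n\ge3$ it shows that $\Tr u^{(m-1)}$ is not a polynomial. This excludes $m=3$, where $y$ is integral and $\Tr u''=\frac12(\Tr y^2)_u$. By Lemma \ref{L1} it also excludes $m\ge4$ under (\ref{U}).

It remains to exclude branched zeros under (\ref{C}). If there is one, then $\rho$ is not an integer, by Lemma \ref{L1} and $(\rho)_3\ne0$. By (\ref{zero}), the coefficient of $z^s$ in $u$ enters the recursion with a nonzero multiple of
\[
R(s)=n+\frac{(s)_m}{(\rho)_m}-\frac{(s)_3}{(\rho)_3}.
\]
We claim that $R(s)>0$ for $\rho<s\le\rho+9/4$. Indeed,
\[
\pi|(s)_m|=|\sin\pi s|\,\Gamma(s+1)\Gamma(m-s).
\]
The product of gamma functions is log-convex and symmetric about $(m-1)/2$, and $\rho+9/4\le m-1-\rho$. Hence $|(s)_m/(\rho)_m|\le1/|\sin\pi\rho|\le n/2$. Moreover $|(s)_3|\le(\rho+9/4)_3<n|(\rho)_3|/2$. This proves the claim.

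By (\ref{zero}), $a^n$ is the same at all branched zeros. So $a$ itself enters the equation for $u/a$ only through the term $uu'$, at relative order $z^{2+\rho}$. The claim now gives
\[
u=az^\rho\big(1+b_1z+b_2z^2+b_*az^{2+\rho}+O(z^{9/4})\big),
\]
with $b_1,b_2,b_*$ independent of the zero. Put $\phi=u'/u$. There are then constants $e$ and $\alpha$ such that, at every branched zero,
\[
E:=\rho\phi'+\phi^2-2b_1\phi+e=\alpha u+O(z^{1/4}).
\]

At a pole of $u$, (\ref{inf}) gives $u^{(m)}/u\to0$, so $\kappa=0$. Thus $\phi$ and $\phi'/\phi$ vanish there, and $E$ is finite. If $E$ vanished identically, we would get $e=b_1=0$ and $u=az^\rho$. This is not a solution, since nothing cancels $uu'$. So neither $E$ nor $E-\alpha u$ vanishes identically.

Let $N_b>0$ and $N_0$ count, with multiplicity, the branched zeros and the other zeros of $u$, so that $N=N_b+N_0$. At a branched zero of multiplicity $l$, $z$ has order $l/\rho$. The function $E$ has at most $2N_0$ poles. If $\rho\ge1/4$, counting its zeros gives $2N_0\ge N_b/(4\rho)$. If $\rho<1/4$, it gives $2N_0\ge N_b$. In that case $E-\alpha u$ has at most $2N_0+N\le5N_0$ poles and at least $N_b/(4\rho)$ zeros. In both cases
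\[
N_b\le20\rho N_0 .
\]
On the other hand, by (\ref{inf}) the function $u^{(m)}$ is nonzero and has at least $(n-2)N$ zeros. Its poles lie at the branched zeros of $u$, and their number is $N_b(m-\rho)/\rho=N_b(n-1+3/\rho)$. Therefore
\[
(n-2)\rho N_0\le(\rho+3)N_b .
\]
The two inequalities give $n\le20\rho+62$, contrary to (\ref{C}). The theorem is proved. \qed

\section{Discussion and concluding remarks}
The two waves of \cite{VI} correspond to a degenerate member of the first family in item 5 and to the second family in item 2. The theorem shows, for every $(m,n)$ considered, that raising the degree of their ansatz or of their simplest equation gives nothing outside the list.

Now let the parameters be real, and impose finite limits $d_1\ne d_2$ at the two ends of the real line. For $(m,n)=(2,1)$ the only algebraic kinks are
\[
u=\frac{d_1+d_2}2+\frac{d_1-d_2}2\tanh\frac{\sigma(d_1-d_2)z}{6\delta},\qquad d_1+d_2=\frac{3\delta-2r\sigma}{\sigma^2}.
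\]
Thus the size of the jump can be prescribed, but the mean of the two limits is fixed by the equation.

The Abel equations $u'=Q(u)$ of item 3 give real kinks exactly when $Q$ is real and has at least two distinct real roots. By the discriminant, this means $144r^3\sigma+1715\delta^2\le0$ for $(2,2)$, and $-\sigma r^6/\delta^3\ge2160$ for $(1,4)$. If the roots $d_1,d_2,d_3$ are simple, the kinks are given by
\[
z-z_0=\sum_{i=1}^3\frac{\log|u-d_i|}{Q'(d_i)} .
\]
Their continuations have singularities of type $z^{-1/2}$, so a search restricted to meromorphic solutions cannot find them.

The theorem also answers, within its scope, the question of solitary and periodic waves raised in \cite{VI}. The quasilinear equations ($m\ge2$, $n\ge1$) have no real algebraic pulses. Their only smooth real periodic algebraic waves are the harmonic waves in item 4. For $n=0$ and $m\ge5$, algebraic waves require $r=0$, and then they exist exactly when $m-3\in\{2,3,4,6\}$. These are the orders of the nontrivial rotations of plane lattices. For $m=7$ and $m=9$ the invariants are not real, so those waves are necessarily complex.

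One case is not settled here. If $m\ge4$, $n\ge3$ and (\ref{C}) fails, we have shown only that an algebraic wave must have a branched zero of the form (\ref{zero}). We do not know whether such a wave exists. It could be neither meromorphic nor given by the polynomial ansatz.

\end{document}
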